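\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\s}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\e}{\mathrm e}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}

\title{\bf Separation of variables for the van Diejen system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We separate the variables in the classical $n$-particle elliptic van Diejen
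system, the $BC_n$ version of the Ruijsenaars system with nine couplings. The
number $n$ is arbitrary and the couplings obey only explicit non-resonance
conditions. A $2n\times2n$ Lax matrix is given whose eigenvector, in the standard
normalisation, has exactly $n$ pairs of moving poles. These poles are proved to be
canonical separation variables. The separating transformation is birational
modulo the Weyl group, and it brings the Hamiltonian and all the integrals to
St\"ackel form. The proofs use residues on a del Pezzo surface in place of an
$r$-matrix.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

An integrable system is solved by one-dimensional quadratures once it is written
in canonical coordinates in which each conjugate pair is tied to the integrals by
an equation of its own. For a system with a Lax matrix, Sklyanin's recipe \cite{S}
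looks for such a {\it separation of variables} (SoV) among the poles of an
eigenvector, the Baker--Akhiezer (BA) function. The recipe does not say how to
normalise the eigenvector. The number of poles and their Poisson brackets must be
established case by case.

Kuznetsov, Nijhoff and Sklyanin \cite{KNS} did this for the elliptic Ruijsenaars
system, which has root system $A_{n-1}$ and one coupling. The type $A$ theory has
grown since then. Mangazeev \cite{Man} studied the separating transformation for
four nonrelativistic particles. Gorsky, Nekrasov and Rubtsov \cite{GNR} and
Hurtubise and Markman \cite{HM} described SoV as a birational map to a Hilbert
scheme of points on a surface. Most recently Koroteev \cite[Theorem 1.10]{Ko}
obtained separated coordinates for the double elliptic system of type $A$.

Less is known about the elliptic system of type $BC_n$, which has nine couplings.
It was introduced by van Diejen \cite{vD} and proved integrable by Komori and
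Hikami \cite{KH}. Chalykh \cite{Ch} found a Lax matrix for it, and Mostovskii and
Zotov \cite{MZ} related the one-particle case to Sklyanin algebras. The
nonrelativistic and trigonometric limits have descriptions by Higgs bundles
\cite{ACL} and character varieties \cite{CR}. Closest in spirit to the present
paper is the work of Rains, who constructs integrable systems from sheaves on
rational surfaces \cite{R1} and places the van Diejen operators within
deformations of symmetric powers of such surfaces \cite{R2}. We know of no
published canonical SoV for the classical elliptic van Diejen system with $n>1$.

Here we carry the theorem of \cite{KNS} over to this system, and we add a property
not proved there, the invertibility of the transformation. We construct a
$2n\times2n$ matrix $L(u)$ and solve $L(u)f=vf$ with the normalisation $f_{2n}=1$.
The moving poles of $f$ form $n$ pairs $(u_j,v_j)$, $(-u_j,v_j^{-1})$. They satisfy
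\[
\sum_{j=1}^n d\log v_j\wedge du_j=\sum_{i=1}^n dp_i\wedge dx_i,\qquad
\varphi_n(u_j,v_j)+\sum_{m=1}^nH_m\,\varphi_{n-m}(u_j,v_j)=0 .
\]
The $\varphi_m$ are explicit functions that do not depend on $(x,p)$, and $H_1$ is
the van Diejen Hamiltonian up to an additive constant. The map $(x,p)\mapsto(u,v)$
is birational modulo permutations and sign changes.

Section 2 introduces the system and the Lax matrix. Section 3 describes the
surface on which the spectral curves lie and prepares the tools. In Section 4 we
compute the spectral curve and identify the Hamiltonian. In Section 5 we count the
poles and prove their canonicity. Section 6 shows that the transformation is
birational and that the $H_m$ account for all integrals of motion. Section 7 lists
what remains open.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The system}

Let $\s,\zeta,\wp$ be the Weierstrass functions of the lattice
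$\Gamma=2\omega_1\Z+2\omega_2\Z$, and let $E=\C/\Gamma$. Put
$\omega_3=-\omega_1-\omega_2$, $\eta_k=\zeta(\omega_k)$ and $\omega_0=\eta_0=0$.
The sign $\equiv$ means congruence modulo $\Gamma$, and $\s(x\pm y)$ stands for
$\s(x+y)\s(x-y)$. Denote by $\Theta_d(b)$ the space of entire functions with
\begin{equation}\label{qp}
f(x+2\omega_k)=(-1)^d\,\e^{2\eta_k(d(x+\omega_k)-b)}f(x),\qquad k=1,2,3 .
\end{equation}
For $d\ge1$ it has dimension $d$, and its elements are the multiples of products
$\prod_{j=1}^d\s(x-b_j)$ with $\sum b_j=b$. Any basis $f_1,\dots,f_d$ obeys the
Frobenius formula
\begin{equation}\label{frob}
\det\bigl(f_k(y_j)\bigr)={\rm const}\cdot\s\Bigl(\sum_jy_j-b\Bigr)
\prod_{j<k}\s(y_j-y_k),\qquad{\rm const}\ne0 .
\end{equation}

The couplings are complex numbers $\la,a_1,\dots,a_8$. Set
\[
V(x)=\prod_{r=1}^8\s(x-a_r),\qquad A=\frac12\sum_{r=1}^8a_r,\qquad
\nu=A+(n-1)\la,
\]
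\[
\rho(x)=\frac{\s(x\pm\la)}{\s(x)^2}=\s(\la)^2\bigl(\wp(\la)-\wp(x)\bigr).
\]
Throughout the paper we assume that, for distinct indices,
\begin{equation}\label{gen}
a_r\not\equiv a_s,\qquad a_q+a_r+a_s+a_t\not\equiv A,\qquad
\la\not\equiv0,\qquad\la\not\equiv A .
\end{equation}
Let $\{p_i,x_j\}=\delta_{ij}$ and $w_i=\e^{p_i}$. The van Diejen Hamiltonian is
\begin{equation}\label{H}
H=\sum_{i=1}^n\bigl(T_i(x)\,w_i+T_i(-x)\,w_i^{-1}\bigr)
+\sum_{k=0}^3\kappa_k\prod_{j=1}^n\rho(x_j-\omega_k),
\end{equation}
\[
T_i(x)=\frac{V(x_i)}{\s(2x_i)^2}\prod_{j\ne i}
\frac{\s(x_i\pm x_j-\la)}{\s(x_i\pm x_j)},\qquad
\kappa_k=\frac{\e^{2\eta_kA-4\eta_k\omega_k}\,V(\omega_k)}{2\,\s(\la)^2}\,.
\]
This is the classical limit $\delta=0$ of the operator of \cite{vD,KH}, as written
in \cite[\S2.3]{KoNS}, with $\mu_r=-a_r$ and $\kappa=-\la$ there. No balancing
condition is imposed.

Let $R(b)$ be the ruled surface over $E$ obtained from $\C\times\PP^1$ by
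identifying $(x,w)$ with $(x+2\omega_k,\e^{4\eta_kb}w)$. By (\ref{qp}), $H$ is a
rational function on the projective variety
\[
\cP_n=R(\nu)^n,\qquad\mbox{with the 2-form}\quad
\varpi=\sum_{i=1}^nd\log w_i\wedge dx_i .
\]
The Weyl group $W$ has order $2^nn!$. It acts by permutations and by the
reflections $(x_i,w_i)\mapsto(-x_i,w_i^{-1})$, and it preserves $H$ and $\varpi$.
We call a point $z=(x,w)\in\cP_n$ {\it regular} if all $w_i\ne0,\infty$ and the
$2n$ points $\pm x_i$ of $E$ are distinct.

We now define the linear problem. Put $\chi(x,y)=\s(x-y)\s(x+y-\la)$ and
\[
U_n=\{\psi\in\Theta_{2n-2}((n-1)\la):\ \psi(\la-x)=\psi(x)\},\qquad U_0=0 .
\]
The elements of $U_n$ are $\s(x-\la/2)^{2n-2}$ times polynomials of degree $<n$ in
$\wp(x-\la/2)$. By Vandermonde's formula $U_n$ has bases $\psi_1,\dots,\psi_n$ with
\begin{equation}\label{basis}
\det\bigl(\psi_k(y_j)\bigr)=\pm\prod_{j<k}\chi(y_j,y_k).
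\end{equation}
We fix one such that $\psi_k(a_1)=0$ for $k<n$. Then $\psi_n(a_1)\ne0$.

Let $B(x)$ be a $2\times2$ matrix with entries in $\Theta_4(A)$. Consider the
equations
\begin{equation}\label{lin}
w_i\,B(x_i)\Psi(x_i)=B(-x_i)\Psi(-x_i),\qquad i=1,\dots,n,
\end{equation}
for $\Psi=(\Psi_1,\Psi_2)^t\in\C^2\otimes U_n$. Write
$\Psi=\sum_k\psi_k\,(f_{2k-1},f_{2k})^t$. Then (\ref{lin}) reads $M(z;B)f=0$, where
$M$ consists of the $2\times2$ blocks
\begin{equation}\label{M}
M_{ik}=w_i\,\psi_k(x_i)B(x_i)-\psi_k(-x_i)B(-x_i),\qquad i,k=1,\dots,n .
\end{equation}
Near $w_i=\infty$ the $i$th block row is understood to be divided by $w_i$. Each
particle enters through its own rows only, as in Hasegawa's factorised Lax matrix
of type $A$ \cite{Ha}. The use of a two-component $\Psi$ was suggested by the
construction of Lagrangian fibrations from moduli of vector bundles on K3 surfaces
\cite{Mar,Sa}.

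The matrix $B$ plays the role of the spectral variables. To make this explicit,
take $d=(d_1,\dots,d_4)$, put $b=\frac12\sum d_r$, and define the following variant
of Baxter's intertwining vectors:
\[
\theta(x,u;d)=\begin{pmatrix}
\s(x-d_1)\,\s(x+d_1-b-u)\,\s(d_2+d_3-b-u)\\
\s(x-d_2)\,\s(x+d_2-b-u)\,\s(d_1+d_3-b-u)\end{pmatrix}.
\]
Its components lie in $\Theta_2(b+u)$ as functions of $x$, and in
$\Theta_2(x-d_4)$ as functions of $u$. The three-term identity for $\s$ gives
\[
\det\bigl(\theta(x,u;d),\theta(x,-u;d)\bigr)
=\s(d_2-d_1)\,\s(2u)\prod_{r=1}^4\s(x-d_r).
\]
Put
\begin{equation}\label{Buv}
\begin{gathered}
B_0(x,u)=\theta(x,u;a_5,\dots,a_8)\;\theta(x,-u;a_1,\dots,a_4)^t,\\
B(x;u,v)=B_0(x,u)-v\,B_0(x,-u).
\end{gathered}
\end{equation}
The entries of $B(x;u,v)$ lie in $\Theta_4(A)$, its first column vanishes at
$x=a_1$, and
\begin{equation}\label{detB}
\det B(x;u,v)=\ep\,V(x),\qquad\ep=v\,\s(2u)^2\,\s(a_2-a_1)\,\s(a_6-a_5).
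\end{equation}
Up to a scalar factor, $B(\,\cdot\,;u,v)$ depends only on the point $(u,v)$ of
\[
R'=R(a_8-a_4)
\]
and is unchanged under $(u,v)\mapsto(-u,v^{-1})$. Our Lax matrix is
\begin{equation}\label{Lax}
L(u)=N(-u)^{-1}N(u),\qquad N(u)=M\bigl(z;B_0(\,\cdot\,,u)\bigr).
\end{equation}
Lemma \ref{bdry} below shows that $N(u)$ is invertible for regular $z$ and generic
$u$. For $B=B(\,\cdot\,;u,v)$ the problem (\ref{lin}) is $L(u)f=vf$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The method}

We shall count the poles of the BA function by a Chern class, and compare the two
symplectic forms by their residues. Both steps need a compact surface on which
$(u,v)$ are coordinates. It comes from the classical geometry of a net of quadrics
\cite[\S6.3]{D}. Moduli of elliptic matrices with a prescribed determinant are
treated in general in \cite{HM,R1}.

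The space $\Theta_4(A)$ embeds $E$ in $\PP^3$ as the base curve of a pencil of
quadrics. This pencil is the kernel of the surjective map
$\Sym^2\Theta_4(A)\to\Theta_8(2A)$. Let $\cN$ be the three-dimensional preimage of
$\C V$. A quadric $Q\in\cN$ is mapped to $\ep(Q)V$, which defines a linear form
$\ep$ on $\cN$.

A matrix $B$ with entries in $\Theta_4(A)$ is the same as a linear map
$\Theta_4(A)^*\to{\rm Mat}_2(\C)$. Let $y(B)$ be the determinant of this map in
fixed bases, and let $Q_B=B_{11}B_{22}-B_{12}B_{21}\in\Sym^2\Theta_4(A)$. With a
suitable normalisation of the discriminant, $y(B)^2={\rm disc}\,Q_B$. We call $B$
{\it admissible} if $0\ne Q_B\in\cN$. In that case $\det B(x)=\ep V(x)$. Define
\[
S=\{(Q,y):\ y^2={\rm disc}\,Q\}\subset\PP(1,1,1,2),\qquad C=\{\ep=0\}\subset S .
\]

\begin{lemma}\label{surf}
{\rm(i)} $S$ is a smooth surface, and $C$ is a smooth anticanonical curve with
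$C^2=2$.

{\rm(ii)} The map $B\mapsto(Q_B,y(B))$ identifies $S$ with the set of admissible
matrices modulo $B\mapsto gBh^{-1}$, $g,h\in GL_2(\C)$. There are rank two bundles
$\cF,\cG$ on $S$ such that these matrices represent a morphism $B(x):\cF\to\cG$.
The matrix $B(a_1)$ has rank one everywhere, so that $\cK=\cF/\ker B(a_1)$ is a
line bundle.

{\rm(iii)} On $C$ one has $B=\beta\gamma^t$, where the components of $\beta$ and
$\gamma$ are bases of $\Theta_2(\ell)$ and $\Theta_2(A-\ell)$. The parameter
$\ell$ is an isomorphism $C\to E$.
\end{lemma}

\begin{proof}
(i) The base scheme of $\cN$ consists of the eight distinct reduced points $a_r$.
Hence no quadric of $\cN$ is singular at a base point. Every quadric of $\cN$ has
rank at least 3, since a pair of planes would make four of the $a_r$ sum to $A$.
At a quadric of rank 3 with vertex $e$, the derivative of the discriminant in the
direction $Q'$ is a nonzero multiple of $Q'(e)$. As $e$ is not a base point, the
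quartic ${\rm disc}\,Q=0$ is smooth. The same argument for the pencil $\ep=0$,
whose base curve is smooth, shows that this line is transversal to the quartic.
So $S$ is a double plane branched over a smooth quartic, and $C$ is the preimage
of a transversal line. This gives (i).

(ii) Locally on $S$ we can write $Q=\xi_1^2+\xi_2^2+\xi_3^2+y^2\xi_4^2$ in a
holomorphically varying basis $\xi_k$ of $\Theta_4(A)$. With the right sign of
$\xi_4$, the matrix
\[
\begin{pmatrix}\xi_1+i\xi_2&\xi_3+iy\xi_4\\-\xi_3+iy\xi_4&\xi_1-i\xi_2\end{pmatrix}
\]
is then a local holomorphic representative. The maps $X\mapsto gXh^{-1}$ are
exactly the proper similitudes of the form $\det$ on ${\rm Mat}_2(\C)$. By Witt's
theorem, two admissible matrices over the same point of $S$ differ by such a
similitude. (In rank 4 it is proper because $y$ agrees. In rank 3 one may compose
with the reflection that fixes the image of $B$.) A proper similitude is
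determined by its restriction to a nondegenerate three-dimensional subspace. So it
is unique, and it depends holomorphically on the two matrices.

We have $\det B(a_1)=0$. Also $B(a_1)\ne0$, since otherwise $Q_B$ would be singular
at a base point. Choose the local representatives so that $e_1=(1,0)^t$ spans
$\ker B(a_1)$, and fix the common scalar in $(g,h)$ by $he_1=e_1$. The pairs
$(g,h)$ are then unique, so they form cocycles. These define $\cG$ and $\cF$.

(iii) If $\det B(x)$ vanishes identically, then $B=\beta\gamma^t$ with
$\beta\in\Theta_d(\ell)^2$ and $\gamma\in\Theta_{4-d}(A-\ell)^2$ for some $d$ and
$\ell$. The entries of $B$ span at least three dimensions. Therefore both $\beta$
and $\gamma$ have independent components, and $d=2$. The point $\ell\in E$ is the
sum of the zeros of $B_{11}/B_{21}$, and it determines $B$ up to equivalence. Thus
$\ell:C\to E$ is holomorphic and injective, hence an isomorphism.
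\end{proof}

By (i) and (iii) there is a unique 2-form $\Omega$ on $S$, holomorphic and nonzero
off $C$, such that near $C$
\begin{equation}\label{Om}
\Omega=d\log\ep\wedge\xi,\qquad\xi\ \mbox{holomorphic},\qquad\xi|_C=d\ell .
\end{equation}

We use two standard facts. The first is a case of the Thom--Porteous formula.

\begin{proposition}[{\cite[Theorem 14.4]{F}}]\label{port}
Let $\mathcal A\to\mathcal B$ be a morphism of vector bundles of ranks $k$ and
$k+1$ on a smooth projective surface. If the scheme defined by its maximal minors
is finite, then its length is $c_2(\mathcal B-\mathcal A)$.
\end{proposition}

The second concerns a generically finite surjective morphism $Y\to Y'$ of normal
projective varieties and a prime divisor $D'\subset Y'$. One has
\begin{equation}\label{deg}
\deg(Y\to Y')=\sum_De(D)\,\deg(D\to D'),
\end{equation}
where $D$ runs over the prime divisors dominating $D'$ and $e(D)$ is the
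ramification index. For a rational map one must first resolve the source. The next
lemma, a version of a fact familiar from toric geometry, controls the divisors that
can then appear.

\begin{lemma}\label{mono}
Let $Y\to R(b)^n$ be a birational morphism, with $Y$ smooth and projective. Let
$D\subset Y$ be a prime divisor along which $\varpi^n$ has a pole. Then there is a
primitive vector $m\in\Z^n$ such that
\[
\ord_D\Bigl(\sum_{k\in\Z^n}g_k(x)\,w^k\Bigr)=\min\{m\cdot k:\ g_k\ne0\}
\]
for every rational function that is a Laurent polynomial in $w$. If $m$ has only
one nonzero entry, then $D$ is the proper transform of one of the divisors
$w_i=0$, $w_i=\infty$.
\end{lemma}

\begin{proof}
Multiplying $w_i$ by $\s(x_i-b)/\s(x_i+b)$ makes it a rational function and does
not change $\varpi$. Put $m_i=\ord_Dw_i$. A monomial substitution from $GL_n(\Z)$
replaces the $w_i$ by $t_1,\dots,t_n$ with $\ord_Dt_1=d\ge0$ and $\ord_Dt_i=0$ for
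$i>1$. The forms $dx_i$ are holomorphic on $Y$. So the pole of $\varpi^n$ is
simple, and its residue is a constant multiple of
\[
d\cdot\bigl(d\log t_2\wedge\dots\wedge d\log t_n\wedge dx_1\wedge\dots\wedge
dx_n\bigr)\big|_D .
\]
This is nonzero. Hence $d>0$, $D$ dominates $E^n$, and the restrictions of
$t_2,\dots,t_n$ to $D$ are algebraically independent over $\C(E^n)$. It follows
that the $g_k$ have order zero and that terms of equal order cannot cancel. This
proves the formula, which determines $\ord_D$ on the whole function field. The
vector $m$ is primitive because $\ord_D$ takes the value 1.
\end{proof}

\begin{proposition}\label{chart}
Formula (\ref{Buv}) defines a birational map from the quotient of $R'$ by
$(u,v)\mapsto(-u,v^{-1})$ onto $S$. It pulls $\Omega$ back to $d\log v\wedge du$.
On the chart $2u\not\equiv0$, $v\ne0,\infty$ it is a local isomorphism into
$S\setminus C$.
\end{proposition}

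\begin{proof}
By (\ref{detB}) the map is holomorphic on the chart, with values in $S\setminus C$.
For generic $u$ it extends to $v=0,\infty$, where it meets $C$ transversally. So
the pull-back of $\Omega$ is $g(u)\,d\log v\wedge du$ for some function $g$. At
$v=0$ we have $\ell=u+\frac12(a_5+\dots+a_8)$, and (\ref{Om}) gives $g=1$. In
particular the map is a local isomorphism on the chart.

The pull-back of $\Omega$ has a pole along every divisor that dominates $C$. By
Lemma \ref{mono} the only such divisors are $v=0$ and $v=\infty$. Each contributes
1 to (\ref{deg}), so the map from $R'$ has degree 2.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The spectral curve}

For regular $z$, and for $s\in S\setminus C$ represented by $B$, put
\begin{equation}\label{Delta}
\Delta_n(z;s)=\frac{\det M(z;B)}{\ep^n\,\delta(z)},\qquad
\delta(z)=\prod_iw_i\,\s(2x_i)^2\prod_{i<j}\s(x_i\pm x_j)^2,
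\end{equation}
and let $\Delta_0=1$. This depends neither on the representative $B$ nor on the
choice of a basis obeying (\ref{basis}). The identifications defining $\cP_n$ and
the reflections in $W$ only rescale block rows of $M$, and by (\ref{qp}) they
multiply $\det M$ and $\delta$ by the same factors. So $\Delta_n$ is a
$W$-invariant rational function of $z\in\cP_n$. It involves each $w_i$ only in the
powers $0,\pm1$.

Let $P_1,P_2\in C$ be the points $\ell\equiv0$ and $\ell\equiv A-\la$. They are
distinct by (\ref{gen}) and do not depend on $n$. On $C$, where $B=\beta\gamma^t$,
the matrix $M$ factorises as $M''M'$ with
\[
M':\ \Psi\mapsto g=\gamma^t\Psi\in\Theta_{2n}(\nu-\ell),\qquad
M'':\ g\mapsto\bigl(w_i\,\beta(x_i)g(x_i)-\beta(-x_i)g(-x_i)\bigr)_{i=1}^n .
\]

\begin{lemma}\label{bdry}
{\rm(i)} $M'$ is bijective away from $P_2$. At $P_2$ its kernel has dimension at
least $n-1$.

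{\rm(ii)} At $P_1$ the rank of $M''$ is at most $n$. Away from $P_1$, the vectors
$\beta(x)$ and $\beta(-x)$ are independent whenever $2x\not\equiv0$.

{\rm(iii)} The restriction of $\det M/\delta(z)$ to $C$ does not depend on $z$. It
is nonzero outside the points $\ell\equiv0,\ A-\la,\ \nu$.
\end{lemma}

\begin{proof}
(i) Both spaces have dimension $2n$. If $\gamma^t\Psi=0$ with $\Psi\ne0$, then
$\gamma_1/\gamma_2=-\Psi_2/\Psi_1$ is invariant under $x\mapsto\la-x$. This
elliptic function has order two, and its only nontrivial symmetry is
$x\mapsto A-\ell-x$. Hence $\ell\equiv A-\la$. For $\ell=A-\la$ we have
$\gamma_1,\gamma_2\in U_2$, and the kernel contains
$U_{n-1}\cdot(\gamma_2,-\gamma_1)^t$.

(ii) By (\ref{frob}), $\det(\beta(x),\beta(-x))$ is a nonzero multiple of
$\s(\ell)\s(2x)$.

(iii) $M''$ is the evaluation at the $2n$ points $\pm x_i$, followed by the block
diagonal matrix with blocks $(w_i\beta(x_i),-\beta(-x_i))$. Applying (\ref{frob})
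to both factors, we find that $\det M''$ equals
$\delta(z)\,\s(\ell)^n\s(\nu-\ell)$ times a nonzero factor independent of $z$.
Finally, $M'$ does not involve $z$.
\end{proof}

The next lemma removes one particle. For $z\in\cP_n$ define $z'\in\cP_{n-1}$ by
\begin{equation}\label{zprime}
z'=(x_j,w_j')_{j<n},\qquad w_j'=w_j\,\frac{\chi(x_j,x_n)}{\chi(-x_j,x_n)}\,.
\end{equation}

\begin{lemma}\label{rec}
The coefficient of $w_n$ in $\Delta_n(z;s)$ is $T_n(x)\,\Delta_{n-1}(z';s)$.
\end{lemma}

\begin{proof}
The coefficient of $w_n^2$ in $\det M$ is obtained by replacing the last block row
by $(\psi_k(x_n)B(x_n))_k$. Take a basis of $U_{n-1}$ obeying (\ref{basis}),
multiply it by $\chi(x,x_n)$, and adjoin an element of $U_n$ that equals 1 at
$x_n$. The resulting basis of $U_n$ obeys (\ref{basis}), as one sees at $y_n=x_n$.
In this basis the matrix is block triangular, with determinant
\[
\ep\,V(x_n)\prod_{j<n}\chi(-x_j,x_n)^2\;\det M(z';B).
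\]
Now divide by $\ep^n\delta(z)/w_n$ and use
$\chi(x_j,x_n)\chi(-x_j,x_n)=\s(x_n\pm x_j)\,\s(x_n\pm x_j-\la)$.
\end{proof}

Fix once and for all a regular point $z_m^\circ\in\cP_m$ for each $m=1,\dots,n$,
and put
\begin{equation}\label{phi}
\varphi_0=1,\qquad\varphi_m(s)=\Delta_m(z_m^\circ;s).
\end{equation}
In the chart $(u,v)$ these are explicit Laurent polynomials in $v$. By Lemma
\ref{bdry}(iii), $\varphi_m$ has a pole of order exactly $m$ along $C$. So the
$\varphi_m$ are linearly independent.

\begin{theorem}\label{curve}
There are unique $W$-invariant rational functions $H_1,\dots,H_n$ on $\cP_n$ such
that
\begin{equation}\label{expand}
\Delta_n(z;s)=\varphi_n(s)+\sum_{m=1}^nH_m(z)\,\varphi_{n-m}(s).
\end{equation}
The first of them is the van Diejen Hamiltonian: $H_1=H-H(z_n^\circ)$.
\end{theorem}

\begin{proof}
Let $\cL_m$ be the space of functions $\varphi$ on $S\setminus C$ for which
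$\ep^m\varphi$ is a holomorphic section of $\mathcal O(mC)$, with multiplicity at
least $m$ at $P_1$ and at least $m-1$ at $P_2$. The restriction of such a section
to the elliptic curve $C$ lies in a bundle of degree $2m$ and has $2m-1$ prescribed
zeros. These restrictions therefore span at most one dimension. Those $\varphi$
whose restriction vanishes form $\cL_{m-1}$, and $\cL_0=\C$.

A determinant vanishes at a point to order at least the corank of the matrix there.
So Lemma \ref{bdry}(i),(ii) gives $\Delta_m(z;\cdot)\in\cL_m$. Hence
$\varphi_0,\dots,\varphi_m$ is a basis of $\cL_m$. By Lemma \ref{bdry}(iii) we
have $\Delta_n(z;\cdot)-\varphi_n\in\cL_{n-1}$, which proves (\ref{expand}). Each
$H_m$ is a linear combination of values of $\Delta_n$ at fixed points of
$S\setminus C$, and so it inherits their properties in $z$.

By Lemma \ref{rec} the coefficient of $w_n$ in $H_1$ is $T_n(x)$. By
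$W$-invariance, $H_1-H$ is then an elliptic function of $x$ alone. Its poles can
lie only on $2x_i\equiv0$ and $x_i\equiv\pm x_j$. To bound their orders we may give
$w$ any convenient value.

Let $x_i=\omega_k+t$ and $w_i=\e^{2\eta_k\nu}$. The entries of $\psi B$,
$\psi\in U_n$, lie in $\Theta_{2n+2}(\nu)$. By (\ref{qp}) the $i$th block row of
$M$ therefore vanishes at $t=0$, and $H_1$ has no pole there. In $H$ we use
\[
\s(2x_i)^2=4t^2\e^{4\eta_k\omega_k}+O(t^3),\qquad
V(-\omega_k)=\e^{4\eta_kA}V(\omega_k),
\]
\[
\frac{\s(\omega_k\pm y-\la)}{\s(\omega_k\pm y)}=\e^{-2\eta_k\la}\rho(y-\omega_k),
\qquad
\frac{\s(-\omega_k\pm y-\la)}{\s(-\omega_k\pm y)}=\e^{2\eta_k\la}\rho(y-\omega_k).
\]
They show that each of $T_i(x)w_i$ and $T_i(-x)w_i^{-1}$ equals
\[
\frac{\kappa_k\,\s(\la)^2}{2t^2}\prod_{j\ne i}\rho(x_j-\omega_k)+O(t^{-1}).
\]
Since $\rho(t)=-\s(\la)^2t^{-2}+O(1)$, the double pole of $H$ cancels.

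Next let $x_i\to x_j$ with $w_i=w_j$. Two block rows of $M$ coincide in the limit,
so $\det M$ has a double zero and $H_1$ has no pole. The pole of $H$ is at most
simple. The case $x_i\to-x_j$ follows by symmetry.

Thus $H_1-H$ has at most simple poles. Each of the divisors in question is fixed
pointwise by a reflection in $W$, so an invariant function has even order along
it. Hence $H_1-H$ is constant. The constant is found from $H_1(z_n^\circ)=0$.
\end{proof}

By Lemma \ref{bdry}(iii), $\det N(-u)/\delta(z)$ does not depend on $z$. So
$\det(L(u)-v)$ equals $v^n\Delta_n$ times a function of $u$ alone, and
$\Delta_n=0$ is the spectral curve of $L$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The separation}

As in \cite{KNS}, the poles of the BA function are found by asking that the linear
problem have a nonzero solution annihilated by the normalisation. In the chart
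(\ref{Buv}) the first column of $B(a_1)$ vanishes and the second does not. So the
condition $f_{2n}=0$, that is $\Psi_2(a_1)=0$, has the invariant form
\begin{equation}\label{norm}
B(a_1)\Psi(a_1)=0 .
\end{equation}
Equations (\ref{lin}) and (\ref{norm}) describe the kernel of a morphism of bundles
on $S$,
\[
\Phi(z):\ \cF\otimes U_n\longrightarrow\cG^{\oplus n}\oplus\cK ,
\]
of ranks $2n$ and $2n+1$. Let $Z(z)\subset S$ be the scheme defined by its maximal
minors. It depends only on the $W$-orbit of $z$. On $C$, condition (\ref{norm})
becomes $g(a_1)=0$.

\begin{theorem}\label{count}
{\rm(i)} For generic $z$, the scheme $Z(z)\setminus C$ consists of exactly $n$
distinct reduced points $s_1,\dots,s_n$.

{\rm(ii)} Near a generic point of the divisor $w_n=\infty$, these points are
holomorphic functions of $z$ with values in $S$. On that divisor
$s_1,\dots,s_{n-1}$ are the points of $Z(z')\setminus C$, while $s_n$ lies on $C$
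at
\begin{equation}\label{ell}
\ell\equiv\nu-a_1-x_n .
\end{equation}
The function $\ep(s_n)$ has a simple zero along the divisor.
\end{theorem}

\begin{proof}
{\it Step 1: a finite $Z(z)$ has length $n^2$.} We have $c_1(\cG-\cF)=C$, because
$\det B(x)=\ep V(x)$. By Proposition \ref{port} the length is
\[
\binom n2C^2+n\,\mu=n(n-1)+n\,\mu,\qquad\mu=c_2(\cG-\cF)+C\cdot c_1(\cK).
\]
To find $\mu$, take $n=1$, $w_1=\infty$ and generic $x_1$. One of the minors is
$\ep V(x_1)$, so $Z$ is a subscheme of $C$. There it is defined by
$\det(\gamma(x_1),\gamma(a_1))$. By (\ref{frob}) this is a nonzero multiple of
$\s(x_1+a_1-A+\ell)$, which has one simple zero. Hence $\mu=1$.

{\it Step 2: the points on $C$.} By Lemma \ref{bdry}, the kernel of $\Phi$ has
dimension at least $n-1$ at $P_1$ and at $P_2$, for every $z$. Indeed, at $P_1$ we
have $\dim\ker M\ge n$, and at $P_2$ the kernel of $M'$ satisfies (\ref{norm})
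automatically. So all maximal minors vanish to order at least $n-1$ at these two
points, and each of them contributes at least $n(n-1)/2$ to the length.
Consequently a finite $Z(z)$ has length at most $n$ outside $P_1,P_2$.

At any other point of $C$, and for regular $z$, a vector in the kernel gives a
function $g$ of order $2n$ that vanishes at all $\pm x_i$ and at $a_1$. If
$a_1\not\equiv\pm x_i$ for all $i$, this forces $g=0$ and then $\Psi=0$. So for
generic $z$ the scheme $Z(z)$ has no other point on $C$.

{\it Step 3: induction on $n$.} There is nothing to prove for $n=0$. Let $z_0$ be a
generic point of the divisor $w_n=\infty$. The last equation in (\ref{lin}) becomes
$B(x_n)\Psi(x_n)=0$.

Off $C$ this means $\Psi(x_n)=0$, that is, $\Psi=\chi(x,x_n)\Psi'$ with
$\Psi'\in\C^2\otimes U_{n-1}$. The remaining equations are then (\ref{lin}) and
(\ref{norm}) for $\Psi'$ and $z_0'$. By induction they have nonzero solutions at
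exactly $n-1$ points.

On $C\setminus\{P_1,P_2\}$ the equations say that $g\in\Theta_{2n}(\nu-\ell)$
vanishes at the $2n$ points $\pm x_1,\dots,\pm x_{n-1},x_n,a_1$. A nonzero $g$
exists precisely at the point (\ref{ell}), which differs from $P_1,P_2$ for generic
$x_n$.

Thus $Z(z_0)$ is finite and has $n$ distinct points outside $P_1,P_2$. By Step 2
they are all reduced. At a reduced point $\Phi$ has corank one, and $Z$ is given by
two equations with independent differentials. The implicit function theorem extends
these points to holomorphic functions $s_j(z)$ near $z_0$. For $z$ near $z_0$ the
scheme $Z(z)$ is still finite. By Step 2 the $s_j(z)$ exhaust it outside $P_1,P_2$,
and for generic $z$ none of them lies on $C$. So the statement in (i) holds on a
nonempty analytically open set. It is a constructible condition on $z$, hence it
holds generically.

{\it Step 4: the order of $\ep(s_n)$.} Put $t=1/w_n$, and let $\Psi$ be a
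nonvanishing holomorphic kernel vector of $\Phi$ at $s_n(z)$. Multiply the last
equation of (\ref{lin}) by the adjugate matrix $B^\wedge(x_n)$:
\[
\ep(s_n)\,V(x_n)\,\Psi(x_n)=t\,B^\wedge(x_n)\,B(-x_n)\Psi(-x_n).
\]
At $t=0$ we have $B(-x_n)\Psi(-x_n)=\beta(-x_n)g(-x_n)$. Here $g(-x_n)\ne0$,
because all $2n$ zeros of $g$ were listed above. The kernel of $B^\wedge(x_n)$ is
spanned by $\beta(x_n)$, which is independent of $\beta(-x_n)$. So the right hand
side has order exactly one in $t$, and $\ep(s_n)$ has order at most one. Since
$\ep(s_n)$ vanishes at $t=0$, its zero is simple.
\end{proof}

\begin{theorem}\label{canon}
For generic $z$ the points $s_j$ lie in the chart of Proposition \ref{chart}. Their
coordinates $(u_j,v_j)$ satisfy
\begin{equation}\label{symp}
\sum_{j=1}^nd\log v_j\wedge du_j=\sum_{i=1}^ndp_i\wedge dx_i ,
\end{equation}
that is, $\{u_i,u_j\}=\{v_i,v_j\}=0$ and $\{v_i,u_j\}=\delta_{ij}v_j$.
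\end{theorem}

\begin{proof}
The sum $\varpi'=\sum_js_j^*\Omega$ is a $W$-invariant rational 2-form on $\cP_n$.
We show that $\varpi'-\varpi$ has no poles.

Let $D\subset\cP_n$ be a prime divisor with local equation $t=0$. The $s_j$ are
algebraic and $S$ is projective. So near a generic point of $D$ they are
holomorphic in $t^{1/e}$ and in the coordinates along $D$, for some $e\ge1$. Let
$k_j\ge0$ be the order of $\ep(s_j)$ in $t^{1/e}$. By (\ref{Om}),
\[
\varpi'=d\log t\wedge\xi+\mbox{holomorphic},\qquad
\xi|_D=\frac1e\sum_{j:\,k_j>0}k_j\,d\ell(s_j|_D),
\]
with $\xi$ holomorphic. In particular $\varpi'$ has no pole along $D$ if the
residue $\xi|_D$ vanishes. The sum $\sum k_j\,\ell(s_j|_D)$, taken in the group
$E$, is single-valued and defines a rational map from $D$ to $E$. The residue is
$1/e$ times its differential. There are three cases.

(a) {\it The generic point of $D$ is regular.} Each $s_j|_D$ is a zero of $\det M$.
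If it lies on $C$, then by Lemma \ref{bdry}(iii) it is one of three fixed points.
The residue is zero.

(b) {\it $D$ is a component of $2x_i\equiv0$ or of $x_i\equiv\pm x_j$.} Then $D$ is
a $(\PP^1)^n$-bundle over a copy of $E^{n-1}$. A rational map from $D$ to $E$ is
constant on the fibres and affine on the base. So the residue is a constant linear
combination of the $dx_k$. The element $(x,w)\mapsto(-x,w^{-1})$ of $W$ preserves
$D$ and $\varpi'$, but it changes the sign of such a combination. The residue is
again zero.

(c) {\it $D$ is $w_i=0$ or $w_i=\infty$.} By symmetry we may take $w_n=\infty$ and
$t=1/w_n$. By Theorem \ref{count}(ii) the residue of $\varpi'$ is
$d\ell(s_n)=-dx_n$. This is also the residue of $\varpi$.

Hence $\varpi'-\varpi$ is a holomorphic 2-form on a $(\PP^1)^n$-bundle over $E^n$.
It is therefore a constant linear combination of the forms $dx_i\wedge dx_j$. It is
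also invariant under the reflection of each single particle, so it is zero.

Since $\varpi'=\varpi$ is nondegenerate, the map $z\mapsto\{s_1,\dots,s_n\}$ to
$\Sym^nS$ is dominant. So the $s_j$ generically lie in the chart, and Proposition
\ref{chart} gives (\ref{symp}).
\end{proof}

\begin{theorem}\label{sep}
The variables $(u_j,v_j)$ satisfy the separation equations
\begin{equation}\label{sepeq}
\varphi_n(u_j,v_j)+\sum_{m=1}^nH_m\,\varphi_{n-m}(u_j,v_j)=0,\qquad j=1,\dots,n .
\end{equation}
The functions $H_1,\dots,H_n$ are independent and Poisson commute, and
\begin{equation}\label{stackel}
H=H(z_n^\circ)-
\frac{\det\bigl(\varphi_0(s_j),\dots,\varphi_{n-2}(s_j),\varphi_n(s_j)\bigr)_{j=1}^n}
{\det\bigl(\varphi_0(s_j),\dots,\varphi_{n-2}(s_j),\varphi_{n-1}(s_j)\bigr)_{j=1}^n}\,.
\end{equation}
For generic $z$, the poles in the chart of the eigenvector of $L(u)$ normalised by
$f_{2n}=1$ are exactly the points $(u_j,v_j)$ and $(-u_j,v_j^{-1})$, and they are
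simple.
\end{theorem}

\begin{proof}
Equations (\ref{sepeq}) hold because $\det M$ vanishes on $Z(z)$. The $\varphi_m$
are linearly independent and the $s_j$ are generic points of $S$. So the
denominator in (\ref{stackel}) is not identically zero, and Cramer's rule expresses
every $H_m$ through the $s_j$. For $m=1$ this is (\ref{stackel}).

On the open subset of $(S\setminus C)^n$ where the denominator is nonzero, a joint
level set of the $H_m$ is open in the $n$th power of a curve. Such a set has
dimension $n$ and is Lagrangian. Hence the $H_m$ are independent, and they commute
by Theorem \ref{canon}.

By independence, the spectral curve of a generic $z$ is a generic member of the
linear system spanned by $\varphi_0=1,\varphi_1,\dots,\varphi_n$. It is smooth off
$C$ by Bertini's theorem. There $\ker M$ is a line bundle along the curve, and
$Z(z)$ is the scheme of zeros of the functional (\ref{norm}) on this bundle. The
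last assertion now follows from Theorem \ref{count}(i).
\end{proof}

Let $v(u;h)$ be a root of $\Delta=\varphi_n+\sum_mh_m\varphi_{n-m}$. By Theorems
\ref{canon} and \ref{sep}, the sum $\sum_j\int^{u_j}\log v(u;h)\,du$ is a complete
integral of the Hamilton--Jacobi equation. Differentiating it in $h_m$ gives the
quadratures for the flow $\dot F=\{H_k,F\}$:
\begin{equation}
\sum_{j=1}^n\int^{(u_j,v_j)}\frac{\varphi_{n-m}\,du}{v\,\partial_v\Delta}
=-\delta_{mk}\,t+{\rm const},\qquad m=1,\dots,n .
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Invertibility and completeness}

Canonicity makes the separating map a local isomorphism at a generic point. We now
show that it is generically one-to-one.

\begin{theorem}\label{bir}
The map $z\mapsto\{s_1,\dots,s_n\}$ is birational from $\cP_n/W$ onto $\Sym^nS$.
Equivalently, $(x,w)\mapsto(u,v)$ is a birational symplectic map
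\[
R\bigl(A+(n-1)\la\bigr)^n/W\ \dashrightarrow\ R(a_8-a_4)^n/W .
\]
\end{theorem}

\begin{proof}
Let $d_n$ be the degree of the map from $\cP_n$ to $\Sym^nS$, with $d_0=1$. We must
show that $d_n=|W|=2^nn!$. Resolve the map and apply (\ref{deg}) to the divisor
$D'\subset\Sym^nS$ on which one of the points lies on $C$.

Let $D$ be a prime divisor dominating $D'$. The $n$th power of the symplectic form
of $\Sym^nS$ has a simple pole along $D'$. By Theorem \ref{canon}, $\varpi^n$ has a
pole along $D$. So Lemma \ref{mono} attaches a vector $m$ to $D$, and (\ref{H})
gives
\[
\ord_DH_1=-\max_i|m_i| .
\]
Iterating Lemma \ref{rec}, we see that the coefficient of $w_1\cdots w_n$ in
$\Delta_n$ is a nonzero function of $x$ alone. By $W$-invariance, $H_n$ therefore
contains every monomial $w_1^{\pm1}\cdots w_n^{\pm1}$. Hence
\[
\ord_DH_n=-\sum_i|m_i| .
\]

On the other hand, by (\ref{sepeq}) the vector $(H_n,\dots,H_1,1)$ is proportional
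to the vector of signed maximal minors of the $n\times(n+1)$ matrix
$(\varphi_k(s_j))$. Let $s_n$ tend to a generic point of $C$, the other points
being generic. Every minor then has a pole of order at most $n$. The minor that
omits $\varphi_{n-1}$ has a pole of order exactly $n$. So $H_n/H_1$ has no pole
along $D'$, and $\ord_DH_n\ge\ord_DH_1$.

Thus $\sum|m_i|\le\max|m_i|$, and $m$ has a single nonzero entry. By Lemma
\ref{mono}, $D$ is one of the $2n$ divisors $w_i=0,\infty$. These are permuted
transitively by $W$. On $w_n=\infty$ the pair $(x_n,z')$ is a system of birational
coordinates. By Theorem \ref{count}(ii) this divisor has ramification index 1 and
maps onto $D'$ with degree $d_{n-1}$. Hence $d_n=2n\,d_{n-1}=2^nn!$. The second
form of the statement follows from Proposition \ref{chart} and Theorem \ref{canon}.
\end{proof}

The higher integrals $H_m$ came out of our own linear problem. The last theorem
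shows that any other complete family of rational integrals of $H$ defines the same
Lagrangian foliation, so that it is separated by the same variables.

\begin{theorem}\label{all}
Every rational function on $\cP_n$ that Poisson commutes with $H$ is algebraic over
$\C(H_1,\dots,H_n)$.
\end{theorem}

\begin{proof}
Let $K_n$ be the field of such functions, with $K_0=\C$. It contains the $H_m$. We
prove by induction that its transcendence degree is at most $n$.

Put $I=T_n(x)w_n$. The variables $(I,x_n,z')$ are birational coordinates on $\cP_n$
with values in $\PP^1\times E\times\cP_{n-1}$. Both $\partial_{x_j}\log T_n$ and
$\partial_{x_n}\log(w_j'/w_j)$ are equal to
\[
\zeta(x_n+x_j-\la)-\zeta(x_n-x_j-\la)-\zeta(x_n+x_j)+\zeta(x_n-x_j).
\]
Therefore $\varpi=d\log I\wedge dx_n+\sum_{j<n}d\log w_j'\wedge dx_j$. Let $H'$ and
$T_j'$ denote the Hamiltonian and the coefficients for $n-1$ particles.
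Substituting (\ref{zprime}) in (\ref{H}), we get $H=I+h+O(I^{-1})$ with
\begin{align*}
h={}&\sum_{j<n}\Bigl(T_j'(x)\,w_j'\,\rho(x_n-x_j)
+T_j'(-x)\,w_j'^{\,-1}\rho(x_n+x_j)\Bigr)\\
&+\sum_{k=0}^3\kappa_k\,\rho(x_n-\omega_k)\prod_{j<n}\rho(x_j-\omega_k).
\end{align*}
The integral of $h$ in $x_n$ over the period $2\omega_k$ is thus
$2\s(\la)^2(\omega_k\wp(\la)+\eta_k)\,H'$. By Legendre's relation, the factor in
front of $H'$ is nonzero for at least one of $k=1,2$.

Let $G=g_0+g_1I^{-1}+\dots$ be an element of $K_n$ without a pole at $I=\infty$.
The first two orders of $\{H,G\}=0$ read
\[
\partial_{x_n}g_0=0,\qquad\partial_{x_n}g_1+\{h,g_0\}'=0,
\]
where $\{\,,\}'$ is the bracket in $z'$. Since $g_1$ is elliptic in $x_n$,
integration over a period gives $\{H',g_0\}'=0$. So the residue field of $K_n$ at
$I=\infty$ is contained in $K_{n-1}$, and it has transcendence degree at most
$n-1$.

The residue field of $\C(\cP_n)$ at $I=\infty$ has transcendence degree $2n-1$. We
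can therefore choose $n$ functions whose residues are algebraically independent
over the residue field of $K_n$. These functions are algebraically independent over
$K_n$. Hence $K_n$ has transcendence degree at most $2n-n=n$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Concluding remarks}

The standard normalisation, which separates the Ruijsenaars system in \cite{KNS},
also separates the van Diejen system once the Lax matrix is taken in the form
(\ref{Lax}). This holds for every $n$ and for all couplings obeying (\ref{gen}),
and the transformation is birational modulo $W$. The Hamiltonian is symmetric in
the $a_r$, so any of them may replace $a_1$ in (\ref{norm}). The same spectral
curves thus carry eight separations.

The statements concern generic points of the complex phase space. We have not
treated real forms, the resonant couplings excluded by (\ref{gen}), or the
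trigonometric and nonrelativistic limits, in which the curve $C$ degenerates. Nor
have we compared (\ref{Lax}) with the Lax matrix of \cite{Ch}. Theorem \ref{bir}
shows that the inverse transformation is rational, but its proof gives no closed
formula for it. Such a formula, and a generating function for the transformation,
remain to be found.

\end{document}
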